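\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\frakF}{\mathfrak{F}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\bs}{\backslash}
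\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Partial averages of higher Green functions]{Partial averages of higher Green functions and CM values of Borcherds products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G15, 11F27, 11F37}

\begin{abstract}
Bruinier, Ehlen, and Yang proved the algebraicity conjecture of Gross and Zagier for higher Green functions after averaging in one of the two variables. We give a short proof of their theorem, including the Galois action and the uniformity of the denominator. We compute the partial average at a CM point from the value, at the same point, of an explicit Borcherds product on a modular curve. The argument treats even and odd spectral parameters together. It uses neither harmonic Maass forms of weight one nor the arithmetic of general Shimura varieties.
\end{abstract}

\maketitle

\section{Introduction}

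Let $\Gamma=\SL_2(\Z)$ act on the upper half-plane $\HH$, and let $Q_{s-1}$ be the Legendre function of the second kind. For $\Re(s)>1$ and $m\in\Z_{>0}$ put
\[
G_s^m(z_1,z_2)=-2\sum_{\substack{\gamma\in\operatorname{Mat}_2(\Z)\\ \det\gamma=m}}
Q_{s-1}\left(1+\frac{|z_1-\gamma z_2|^2}{2\Im(z_1)\Im(\gamma z_2)}\right).
\]
Then $G_s=G_s^1$ is the automorphic Green function of $\Gamma\bs\HH$. If we extend it linearly to divisors, we have $G_s^m(z_1,z_2)=G_s(T_mz_1,z_2)$ for the Hecke correspondence $T_m$.

\subsection{The algebraicity conjecture and partial averages}

Let $j$ be a positive integer. Throughout, $f=\sum_m c_f(m)q^m$ is a weakly holomorphic modular form of weight $-2j$ for $\Gamma$ with $c_f(m)\in\Z$ for $m<0$. Its higher Green function is
\[
G_{j+1,f}=\sum_{m>0}c_f(-m)\,m^j\,G^m_{j+1}.
\]
For CM points $z_1,z_2$ of discriminants $d_1,d_2$, Gross and Zagier predicted that the number $(d_1d_2)^{j/2}G_{j+1,f}(z_1,z_2)$ is the logarithm of an algebraic number \cite{GZ,GKZ}. The average over both variables was treated in \cite{GKZ}. Mellit settled the case $j=1$, $z_2=i$ \cite{Me}, and Viazovska the case $\Q(z_1)=\Q(z_2)$ \cite{Vi1}. Bruinier, Ehlen, and Yang then showed that it is enough to average over one variable.

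To state their result, write $\calQ_d$ for the set of positive definite integral binary quadratic forms of discriminant $d<0$. For $\lambda\in\calQ_d$ let $z_\lambda\in\HH$ be the root of $\lambda(z,1)$, and let $w_\lambda$ be the order of its stabilizer in $\Gamma$. Put
\[
C(d)=\sum_{\lambda\in\calQ_d/\Gamma}\frac{2}{w_\lambda}\,z_\lambda .
\]
Let $H_d\subset\C$ be the ring class field of discriminant $d$. Galois conjugates of CM points on $\Gamma\bs\HH$ are defined by $J(z^\sigma)=J(z)^\sigma$, where $J$ is the modular invariant.

\begin{theorem}[{\cite[Theorem 1.2 and Remark 1.3]{BEY}}]\label{thm:main}
Let $d_1,d_2$ be negative discriminants, with $d_1$ fundamental and $d_1d_2$ not a square. Put
\[
(k,H)=\begin{cases}
\big(\Q(\sqrt{d_2}),\,H_{d_2}\big)&\text{if $j$ is even,}\\
\big(\Q(\sqrt{d_1},\sqrt{d_2}),\,H_{d_2}(\sqrt{d_1})\big)&\text{if $j$ is odd.}
\end{cases}
\]
For every CM point $z_2$ of discriminant $d_2$ there are $\alpha\in H^\times$ and $r\in\Z_{>0}$ such that
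\[
(d_1d_2)^{j/2}\,G_{j+1,f}(C(d_1),z_2^\sigma)=\frac1r\log|\alpha^\sigma|
\qquad\text{for all }\sigma\in\Gal(H/k).
\]
One can take $r$ to depend only on $d_2$ if $j$ is even, and only on $d_1$ and $d_2$ if $j$ is odd.
\end{theorem}

In this note we give a shorter proof of Theorem \ref{thm:main}. It also covers the twists of $C(d_1)$ by genus characters, see Theorem \ref{thm:twisted}.

The averaging has since been removed by Li \cite{Li} and by Bruinier, Li, and Yang \cite{BLY}. These stronger results, which we do not reprove, require real-analytic Hilbert modular forms and theta lifts over totally real fields. Moreover, \cite{Li} uses the partial averages of \cite{BEY} as an input.

\subsection{Outline of the proof}

The proof in \cite{BEY} writes the partial average as a theta lift of a form $F$ of weight $\frac12-j$. For even $j$ it uses the Siegel kernel, and for odd $j$ the Millson kernel. The CM values are then expressed by Fourier coefficients of a harmonic Maass form of weight one. Extending \cite{DL,Eh}, an appendix constructs such a form whose coefficients are logarithms of algebraic numbers. This rests on dual bases of weakly holomorphic forms and on the rationality theorem for Borcherds products of Howard and Madapusi Pera \cite{HM}.

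We replace this by one identity. Let $\Phi_j$ be the theta lift whose kernel contains the $j$-th Hermite polynomial, so that $\Phi_0$ is the Borcherds lift. Given a CM point $z$, we write down a form $F^\flat$ of weight $\frac12$ with integral coefficients, on the same quadratic space as $F$, such that
\begin{equation}\label{eq:idea}
\Phi_j(F,z)=(\text{explicit constant})\cdot\Phi_0(F^\flat,z).
\end{equation}
The left hand side gives the partial average. The right hand side is the logarithm of a CM value of a modular function with cyclotomic Fourier coefficients, so the classical theory of complex multiplication applies.

Several ideas come from earlier work. The passage from $f$ to $F$ by a Zagier lift and a genus character is that of \cite{BEY}. Discarding the image of the raising operator, and then enlarging a binary lattice to reach a Borcherds product, is Viazovska's method \cite{Vi1,Vi2}. It builds on the embedding trick of \cite{Bo1}, and it also underlies \cite{Eh}, the appendix of \cite{BEY}, and the sketch in \cite[Section 1.2]{Li}.

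The simplification has three sources. First, we apply that method to $F$ itself, so that no preimage of a binary theta function has to be constructed. Second, the Hermite kernel produces $Q_j$ for both parities by termwise integration of a power series. Third, we enlarge the lattice inside the original space, by means of a Jacobi form without $\zeta^0$-term (Lemma \ref{lem:jacobi}). The Borcherds product then has weight zero and lives on a modular curve, where its Galois conjugates can be read off from the product expansion.

The main results we quote are Borcherds' product theorem, Shimura's reciprocity law, the Zagier lift of Duke and Jenkins, and the twisting of vector valued forms by genus characters. Each is stated where it is used. Section \ref{sec:theta} sets up the lifts $\Phi_j$, and Section \ref{sec:green} relates them to Green functions. Section \ref{sec:cm} proves \eqref{eq:idea}, Section \ref{sec:bor} evaluates its right hand side, and Section \ref{sec:avg} deduces Theorem \ref{thm:main}.

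\section{Binary quadratic forms and theta functions}\label{sec:theta}

We write $\tau=u+iv$ and $z=x+iy$ for points of $\HH$, and put $e(\tau)=e^{2\pi i\tau}$ and $q=e(\tau)$. We fix a fundamental discriminant $\Delta$, where $\Delta=1$ is allowed.

\subsection{The quadratic space}

Let $V$ be the space of rational binary quadratic forms $\lambda=[a,b,c]$, equipped with the quadratic form
\[
Q(\lambda)=\frac{4ac-b^2}{4|\Delta|}
\]
of signature $(1,2)$. The group $\GL_2$ acts on the right by the isometries $\lambda h=(\det h)^{-1}\lambda\circ h$. For $z\in\HH$ put
\[
p_z(\lambda)=\frac{a|z|^2+bx+c}{2y\sqrt{|\Delta|}},\qquad
R_z(\lambda)=p_z(\lambda)^2-Q(\lambda)=\frac{|\lambda(z,1)|^2}{4y^2|\Delta|}.
\]
The form $p_z^2+R_z$ is positive definite, and $p_{\gamma z}(\lambda)=p_z(\lambda\gamma)$ for $\gamma\in\GL_2^+(\Q)$. If $\lambda$ is positive definite, then
\begin{equation}\label{eq:cosh}
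\frac{p_z(\lambda)}{\sqrt{Q(\lambda)}}=1+\frac{|z-z_\lambda|^2}{2y\Im(z_\lambda)}.
\end{equation}
The subspace $V_z=\{\lambda\in V: R_z(\lambda)=0\}$ is a positive line if $z$ is a CM point, and zero otherwise.

For a positive multiple $n$ of $|\Delta|$, the lattice $L_n=\{n[a,2b,c]:a,b,c\in\Z\}$ is even. Its dual consists of the integral forms multiplied by $|\Delta|/n$. We put $L=L_{|\Delta|}$, so that $L'$ is the lattice of all integral forms.

\subsection{Vector valued modular forms}

For an even lattice $M$ let $\rho_M$ be the Weil representation of $\Mp_2(\Z)$ on $\C[M'/M]$, as in \cite[Section 2]{Bo1}. We write $\phi_\mu$ for the standard basis and $\langle\cdot,\cdot\rangle$ for the standard bilinear pairing. Let $M^!_k(M)$ be the space of weakly holomorphic forms of weight $k$ for the dual representation $\bar\rho_M$. The components of $F\in M_k^!(M)$ have expansions
\[
F_\mu=\sum_{m\in\Z-Q(\mu)}c_F(m,\mu)q^m .
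\]
We call $F$ \emph{integral} if all its coefficients are integers.

If $M$ is a lattice in $V$, we put $F_\lambda=F_{\lambda+M}$ for $\lambda\in M'$, and $F_\lambda=0$ for all other $\lambda\in V$. With this convention $M^!_k(M)\subset M^!_k(M_1)$ for every sublattice $M_1$ of finite index. The map $\lambda\mapsto F_\lambda$ extends to a locally constant function on $V(\A_f)$. For $h\in\GL_2(\A_f)$ we define
\[
F^h_\lambda=F_{\lambda h^{-1}}.
\]
This is a right action. Since $h$ induces an isometry of discriminant forms, $F^h$ is a modular form for the lattice $V\cap\hat Mh$.

We abbreviate $c_F(\lambda)=c_F(-Q(\lambda),\lambda)$. We say that $F$ is \emph{regular at $z$} if $c_F(\lambda)=0$ for all nonzero $\lambda\in V_z$.

\subsection{Theta lifts}

Put $X=-1/(4\pi v)$. For $j\geq0$ we use the Hermite polynomial
\begin{equation}\label{eq:hermite}
\calH_j(p)=(-8\pi v)^{-j}e^{4\pi vp^2}\frac{\partial^j}{\partial p^j}e^{-4\pi vp^2}
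=\sum_{0\leq s\leq j/2}\frac{j!}{s!\,(j-2s)!}\,p^{j-2s}\Big(\frac X4\Big)^s .
\end{equation}
By \cite[Theorem 4.1]{Bo1}, the theta function
\[
\Theta_j(\tau,z)=v\sum_{\lambda\in M'}\calH_j(p_z(\lambda))\,
e\big(p_z(\lambda)^2\tau-R_z(\lambda)\bar\tau\big)\,\phi_{\lambda+M}
\]
transforms with weight $j-\frac12$ and representation $\rho_M$. Let $\calF$ be the standard fundamental domain for $\Gamma$, and let $\calF_Y$ be its part with $v\leq Y$. For $F\in M^!_{1/2-j}(M)$ we define
\[
\Phi_j(F,z)=\lim_{Y\to\infty}\int_{\calF_Y}\langle F(\tau),\Theta_j(\tau,z)\rangle\,\frac{du\,dv}{v^2}
\]
whenever the limit exists. The integrand is unchanged if $M$ is replaced by a sublattice, and
\begin{equation}\label{eq:equiv}
\Phi_j(F,\gamma z)=\Phi_j(F^\gamma,z),\qquad\gamma\in\GL_2^+(\Q).
\end{equation}

\begin{lemma}\label{lem:limit}
\begin{enumerate}
\item Assume that $j>0$ or $c_F(0)=0$. If $F$ is regular at $z$, then $\Phi_j(F,z)$ exists.
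\item Assume that $j=0$, $c_F(0)=0$, and $\sum_{\lambda\in V_z}c_F(\lambda)=0$. Then $\Phi_0(F,z)$ exists, and
\[
\Phi_0(F,z)=\lim_{\substack{z'\to z\\ z'\neq z}}\Phi_0(F,z')+\sum_{0\neq\lambda\in V_z}c_F(\lambda)\log Q(\lambda).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The integral over $\calF_1$ is continuous in $z$. Integration over $u$ turns the remaining part into
\[
\int_1^Y\sum_{\lambda\in M'}c_F(\lambda)\,\calH_j(p_z(\lambda))\,e^{-4\pi vR_z(\lambda)}\,\frac{dv}{v}.
\]
On the support of $c_F(\lambda)$ the form $Q$ is bounded above, so that $p_z^2\leq R_z+O(1)$. Moreover, $c_F(\lambda)=O(e^{C\sqrt{R_z(\lambda)}})$ for some $C$. Hence only finitely many $\lambda\in V_z$ contribute, and the other terms give a convergent integral which is continuous near $z$. Since $\calH_j(0)=O(v^{-j/2})$, we obtain (1).

In (2) the terms with $\lambda\in V_z$ cancel at $z$. At a nearby point $z'\neq z$ the form $F$ is regular, and $4\pi R_{z'}=\epsilon Q$ on the line $V_z$, where $\epsilon\to0^+$ as $z'\to z$. We have $\int_1^\infty e^{-tv}\,dv/v=-\log t+\Gamma'(1)+o(1)$ as $t\to0^+$. So the contribution of these terms tends to $-\sum c_F(\lambda)\log Q(\lambda)$.
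\end{proof}

\section{Higher Green functions as theta lifts}\label{sec:green}

We compute $\Phi_j$ by unfolding a Poincar\'e series, following the method of \cite[Chapter 2]{Br}.

\begin{proposition}\label{prop:green}
Let $j>0$, and let $F\in M^!_{1/2-j}(M)$ be regular at $z$. Then
\[
\Phi_j(F,z)=2\sum_{\substack{\lambda\in M'\\Q(\lambda)>0}}c_F(\lambda)\,Q(\lambda)^{j/2}\,
\sgn(p_z(\lambda))^j\,Q_j\bigg(\frac{|p_z(\lambda)|}{\sqrt{Q(\lambda)}}\bigg),
\]
where terms with $c_F(\lambda)=0$ are omitted.
\end{proposition}

\begin{proof}
Put $k=\frac12-j<0$ and
\[
\varphi(t)=\frac{1}{\Gamma(j+\frac12)}\int_0^te^{-w}w^{j-1/2}\,dw
=e^{-t}\sum_{s\geq0}\frac{t^{s+j+1/2}}{\Gamma(s+j+\frac32)}.
\]
The finite sum $S(\tau)=\sum_{m>0}\sum_\mu c_F(-m,\mu)\varphi(4\pi mv)q^{-m}\phi_\mu$ is annihilated by the Laplacian of weight $k$. It is invariant under the stabilizer $\Gamma_\infty$ of $\infty$ in $\Mp_2(\Z)$. We claim that
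\begin{equation}\label{eq:poincare}
F=\sum_{\gamma\in\Gamma_\infty\bs\Mp_2(\Z)}S\mid_{k,\bar\rho_M}\gamma ,
\end{equation}
compare \cite[Proposition 1.12]{Br}. As $v\to0$ we have $S=O(v^{1-k})$. Comparison with the Eisenstein series $\sum\Im(\gamma\tau)^{1-k/2}$ shows that $\sum_{\gamma\neq1}\|S\mid\gamma\|$ is bounded on $\calF$. So the difference $E$ of the two sides of \eqref{eq:poincare} is harmonic and bounded on $\calF$. Then $v^k\overline{\partial E/\partial\bar\tau}$ is a cusp form, whose Petersson norm vanishes by Stokes' theorem \cite[Proposition 3.5]{BF}. Thus $E$ is a holomorphic form of negative weight, and $E=0$.

On $\calF$ we have $\Theta_j=O(v^{1-j/2})$, so the terms with $\gamma\neq1$ are absolutely integrable against $\Theta_j$. We may therefore unfold, and we obtain
\[
\Phi_j(F,z)=\sum_{Q(\lambda)>0}c_F(\lambda)\,I\big(Q(\lambda),p_z(\lambda)\big),\qquad
I(m,p)=\int_0^\infty\varphi(4\pi mv)\,\calH_j(p)\,e^{-4\pi v(p^2-m)}\,\frac{dv}{v}.
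\]
Here $p^2>m$ by regularity. The sum and the integral can be interchanged, because $\varphi(t)=O(t^{j+1/2})$ bounds the integral of the absolute value by $O(|p|^{-j-1})$. By \eqref{eq:cosh} the sum of these bounds converges, just as the series for $G_{j+1}$ does.

Since $I(m,-p)=(-1)^jI(m,p)$, we may assume that $t=p/\sqrt m>1$. We insert the first expression in \eqref{eq:hermite} and the series for $\varphi$, and integrate termwise. This gives
\begin{align*}
I(m,p)&=\Big(-\frac m2\Big)^j\frac{\partial^j}{\partial p^j}\sum_{s\geq0}\frac{\Gamma(s+\frac12)}{\Gamma(s+j+\frac32)}\,t^{-2s-1}\\
&=\frac{m^{j/2}\sqrt\pi}{2^j}\sum_{s\geq0}\frac{(2s+j)!}{4^s\,s!\,\Gamma(s+j+\frac32)}\,t^{-2s-j-1}.
\end{align*}
This is the expansion of $2m^{j/2}Q_j(t)$, see \cite[(8.1.3)]{AS}.
\end{proof}

\section{CM values of higher theta lifts}\label{sec:cm}

Let $z$ be a CM point of discriminant $d$, and let $\TT\subset\GL_2$ be the torus fixing $z$. It acts trivially on $V_z$. We put
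\[
P=6\,(L\cap V_z),\qquad N=L\cap V_z^\perp .
\]
A generator of $P$ has norm $Q=6A$ for some $A\in\Z_{>0}$, and we let $\kappa=2\sum_{a\mid A}a$. These data depend only on $z$ and $\Delta$. The precise form of \eqref{eq:idea} is as follows.

\begin{theorem}\label{thm:key}
Let $j>0$, and let $F\in M^!_{1/2-j}(L)$ be integral and regular at $z$. There is an integral form $F^\flat\in M^!_{1/2}(P\oplus N)$ with $c_{F^\flat}(0)=0$ and $\sum_{\lambda\in V_z}c_{F^\flat}(\lambda)=0$ such that
\[
\kappa\,|4d\Delta|^{j/2}\,\Phi_j(F^h,z)=\Phi_0\big((F^\flat)^h,z\big)\qquad\text{for all }h\in\TT(\A_f).
\]
\end{theorem}

We regard $F$ as a form for $P\oplus N$. For this lattice the kernel factors as $\Theta_j(\tau,z)=\theta_{P,j}\otimes\theta_N$, where
\[
\theta_{P,j}=\sum_{\lambda\in P'}\calH_j(p_z(\lambda))\,q^{Q(\lambda)}\phi_{\lambda+P},\qquad
\theta_N=v\sum_{\nu\in N'}e(Q(\nu)\bar\tau)\,\phi_{\nu+N}
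\]
have weights $j+\frac12$ and $-1$. We first absorb $\theta_{P,j}$ into the input form, and then put $\theta_{P,0}$ in its place.

\begin{lemma}\label{lem:weightone}
Let $j>0$, and let $F\in M^!_{1/2-j}(P\oplus N)$ be regular at $z$. For $\nu\in N'$ put
\begin{equation}\label{eq:g}
g_\nu=\sum_{n}q^n\sum_{\lambda\in P'}c_F(n-Q(\lambda),\lambda+\nu)
\sum_{0\leq s\leq j/2}\frac{j!}{s!^2\,(j-2s)!}\,p_z(\lambda)^{j-2s}\Big(\frac n4\Big)^s .
\end{equation}
Then $g\in M^!_1(N)$, the constant term of $g_0$ vanishes, and
\[
\Phi_j(F,z)=\lim_{Y\to\infty}\int_{\calF_Y}\langle g,\theta_N\rangle\,\frac{du\,dv}{v^2}.
\]
\end{lemma}

\begin{proof}
Pairing $F$ with $\theta_{P,j}$ gives a form $\tilde g$ of weight $1$ for $\bar\rho_N$ with $\langle F,\Theta_j\rangle=\langle\tilde g,\theta_N\rangle$. It is nearly holomorphic, that is, a polynomial in $X$ whose coefficients are $q$-series with finite principal part. The raising operator $\delta_k=\frac1{2\pi i}\frac{\partial}{\partial\tau}+kX$ maps weight $k$ to weight $k+2$, and
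\begin{equation}\label{eq:raise}
\delta_k(X^sq^n)=nX^sq^n+(k-s)X^{s+1}q^n .
\end{equation}
If a nearly holomorphic form of weight $1$ has degree $s\geq1$, its leading coefficient is weakly holomorphic of weight $1-2s$. Applying $\delta_{-1}\circ\dots\circ\delta_{1-2s}$ to this coefficient gives a form with the same leading term, up to the nonzero factor $(1-2s)(2-2s)\cdots(-s)$. By induction on the degree,
\[
\tilde g=g'+\delta_{-1}g'',
\]
where $g'\in M^!_1(N)$, and $g''$ is nearly holomorphic of weight $-1$.

By \eqref{eq:raise}, the linear map $X^sq^n\mapsto n^sq^n/s!$ annihilates the image of $\delta_{-1}$. It fixes $g'$, and by \eqref{eq:hermite} it sends $\tilde g$ to $g$. Hence $g=g'$. The constant term of $g_0$ is $\sum_{\lambda\in P'}c_F(\lambda)p_z(\lambda)^j$, which vanishes since $F$ is regular at $z$ and $j>0$.

Finally, $\theta_N/v$ is antiholomorphic. Therefore $\langle\delta_{-1}g'',\theta_N\rangle\,du\,dv/v^2$ is a constant multiple of the differential of the $\Gamma$-invariant form $v^{-2}\langle g'',\theta_N\rangle\,d\bar\tau$. By Stokes' theorem its integral over $\calF_Y$ is a constant multiple of
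\[
Y^{-2}\int_0^1\langle g'',\theta_N\rangle(u+iY)\,du .
\]
Inserting the Fourier expansions, we see that this is $O(1/Y)$.
\end{proof}

\begin{lemma}\label{lem:jacobi}
There is an integral form $\psi\in M^!_{-1/2}(P)$ with $\psi_0=0$ and $\langle\psi,\theta_{P,0}\rangle=\kappa$.
\end{lemma}

\begin{proof}
Let $\vartheta(\tau,w)$ be the odd Jacobi theta function, and put $\zeta=e(w)$. The quotient
\[
\xi(\tau,w)=\frac{\vartheta(\tau,4w)}{\vartheta(\tau,2w)}
=(\zeta+\zeta^{-1})\prod_{n\geq1}\frac{(1-q^n\zeta^4)(1-q^n\zeta^{-4})}{(1-q^n\zeta^2)(1-q^n\zeta^{-2})}
\]
is holomorphic, since every zero of the denominator is a zero of the numerator. It is thus a weak Jacobi form of weight $0$ and index $6$, compare \cite{GN}. It has integral coefficients, it involves only odd powers of $\zeta$, and $\xi(\tau,0)=2$. By \cite[Section 4]{EZ},
\[
\xi_A(\tau,w)=\sum_{aa'=A}\ \sum_{b\bmod a'}\xi\Big(\frac{a\tau+b}{a'},aw\Big)
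\]
is a weak Jacobi form of weight $0$ and index $6A$. It has integral coefficients and no $\zeta^0$-term, and $\xi_A(\tau,0)=\kappa$. Its theta decomposition \cite[Section 5]{EZ}
\[
\xi_A(\tau,w)=\sum_{\mu\bmod 12A}\psi_\mu(\tau)\sum_{l\equiv\mu\ (12A)}q^{l^2/24A}\zeta^l
\]
defines the required form $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
With $g$ and $\psi$ as in the two lemmas, we put
\[
F^\flat=|4d\Delta|^{j/2}\,\psi\otimes g\in M^!_{1/2}(P\oplus N).
\]
Then $F^\flat_0=0$. The sum $\sum_{\lambda\in V_z}c_{F^\flat}(\lambda)$ is the constant term of $|4d\Delta|^{j/2}\langle\psi,\theta_{P,0}\rangle g_0$, so it vanishes as well. Moreover,
\[
\langle F^\flat,\Theta_0(\tau,z)\rangle=\kappa\,|4d\Delta|^{j/2}\langle g,\theta_N\rangle ,
\]
and Lemma \ref{lem:weightone} gives the asserted identity for $h=1$. A general $h\in\TT(\A_f)$ acts trivially on $V_z$. Hence $F^h$ is a form for $P\oplus(V\cap\hat Nh)$ which is regular at $z$, and the same argument applies to it. By \eqref{eq:g} we have $(F^h)^\flat=(F^\flat)^h$.

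It remains to see that $F^\flat$ is integral. Let $z$ be the root of the primitive form $[a_0,b_0,c_0]\in\calQ_d$. In a nonzero term of \eqref{eq:g}, the form $\lambda+\nu=[a,b,c]$ is integral, and $n\equiv p_z(\lambda)^2-Q(\lambda+\nu)\pmod\Z$. We have
\[
B:=|4d\Delta|^{1/2}p_z(\lambda)=2ac_0-bb_0+2ca_0\in\Z,\qquad
4|d\Delta|n\equiv B^2-d\,(b^2-4ac)\equiv0\pmod 4 .
\]
Thus $|4d\Delta|^{j/2}p_z(\lambda)^{j-2s}(n/4)^s=B^{j-2s}(|d\Delta|n)^s$ is an integer.
\end{proof}

\section{CM values of Borcherds products}\label{sec:bor}

Fix a positive multiple $n$ of $|\Delta|$, and put $\ell=n^2/|\Delta|$. The group
\[
U=\{h\in\GL_2(\hat\Z):h\equiv1\bmod 2\ell\}
\]
acts trivially on $L_n'/L_n$. For $t\in\hat\Z^\times$ let $h_t=\operatorname{diag}(1,t)$. By strong approximation, every $h\in\GL_2(\A_f)$ satisfies
\begin{equation}\label{eq:dec}
h\in Uh_t\gamma\qquad\text{for some $t\in\hat\Z^\times$ and $\gamma\in\GL_2^+(\Q)$.}
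\end{equation}

\subsection{Shimura reciprocity}

Let $\frakF_m$ be the field of modular functions for $\Gamma(m)$ with Fourier coefficients in $\Q(e(1/m))$, and let $\frakF=\bigcup_m\frakF_m$. The group $\GL_2(\A_f)$ acts on $\frakF$ from the right \cite[Chapter 6]{Sh}. An element $\gamma\in\GL_2^+(\Q)$ acts by $\Psi\mapsto\Psi\circ\gamma$. The element $h_t$ acts on Fourier coefficients by $e(1/m)\mapsto e(t/m)$, and $U$ fixes $\frakF_{2\ell}$.

Let $z$ be a CM point with torus $\TT$, and put $K=\Q(z)$. By \cite[Theorem 6.31]{Sh}, $\Psi(z)\in K^{\mathrm{ab}}$ for every $\Psi\in\frakF$ which is finite at $z$. Moreover, for each $\sigma\in\Gal(K^{\mathrm{ab}}/K)$ there is an $h(\sigma)\in\TT(\A_f)$ such that
\begin{equation}\label{eq:shimura}
\Psi(z)^\sigma=\Psi^{h(\sigma)}(z)
\end{equation}
for all these $\Psi$. The values $\Psi(z)$ with $\Psi\in\frakF_{2\ell}$ generate a finite abelian extension of $K$, which we denote by $K_{z,n}$.

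\subsection{The product expansion}

For $k\in\Z$ and $l\in\Z/\ell\Z$ put $\lambda_{k,l}=\frac n\ell[0,k,l]\in L_n'$. The following is Borcherds' theorem for the form $2F$, the lattice $L_n$, and the isotropic vector $[0,0,n]$.

\begin{theorem}[{\cite[Theorem 13.3]{Bo1}, \cite{Bo2}}]\label{thm:borcherds}
Let $F\in M^!_{1/2}(L_n)$ be integral with $c_F(0)=0$. There is a meromorphic function $\Psi_F$ on $\HH$ with the following properties.
\begin{enumerate}
\item If $F$ is regular at $z$, then $\Phi_0(F,z)=-2\log|\Psi_F(z)|$.
\item For large $y$ we have
\[
\Psi_F(z)=e(\varrho z)\prod_{\substack{l\bmod\ell\\ l\neq0}}\Big(1-e\Big(\frac l\ell\Big)\Big)^{c_F(\lambda_{0,l})}
\prod_{k\geq1}\ \prod_{l\bmod\ell}\Big(1-e\Big(\frac{kz+l}{\ell}\Big)\Big)^{2c_F(\lambda_{k,l})},
\]
where the real number $\varrho$ depends only on the functions $\sum_{l}F_{\lambda_{k,l}}$, $k\in\Z$.
\item There is an $\omega\in\Z_{>0}$ such that $\Psi_F^\omega$ is invariant under $\Gamma(2\ell)$.
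\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:omega}
We can and do choose $\omega$ depending only on $L_n$. This is needed only for the uniformity of $r$, and it follows from Borcherds' argument for (3), which we recall. Let $\Lambda_1=E_8^3$ and let $\Lambda_2$ be the Leech lattice, so that $\theta_{\Lambda_1}-\theta_{\Lambda_2}=720\eta^{24}$. Let $\Psi_i$ be the Borcherds product of $2F/\eta^{24}$ for $L_n\oplus\Lambda_i$. Remove its zeros and poles along $\HH$ by dividing by the linear forms attached to vectors of $\Lambda_i$, and restrict it to $\HH$. The quotient of the two restrictions is a constant multiple of $\Psi_F^{720}$ \cite[Section 8]{Bo1}. Now $\Gamma(2\ell)$ fixes $\Lambda_i$ pointwise and acts through the discriminant kernel of $L_n\oplus\Lambda_i$. This kernel is a lattice in $\operatorname{O}(25,2)$, so its abelianization is finite by Kazhdan's theorem. Hence the orders of the characters of $\Psi_1$ and $\Psi_2$ are bounded independently of $F$.
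\end{remark}

\begin{proposition}\label{prop:value}
Let $z$ be a CM point, and let $F\in M^!_{1/2}(L_n)$ be integral with $c_F(0)=0$ and $\sum_{\lambda\in V_z}c_F(\lambda)=0$. Then
\[
\beta=\Psi_F(z)^{2\omega}\prod_{0\neq\lambda\in V_z}Q(\lambda)^{-\omega c_F(\lambda)}
\]
lies in $K_{z,n}^\times$, and $\omega\,\Phi_0(F^{h(\sigma)},z)=-\log|\beta^\sigma|$ for all $\sigma\in\Gal(K^{\mathrm{ab}}/K)$.
\end{proposition}

\begin{proof}
Put $\Psi=\Psi_F^\omega$. By \eqref{eq:equiv} we have $|\Psi_F\circ\gamma|=|\Psi_{F^\gamma}|$ for $\gamma\in\Gamma$. The product expansions therefore show that $\Psi$ is meromorphic at all cusps and belongs to $\frakF_{2\ell}$.

We have $[a,b,c]h_t^{-1}=[at,b,c/t]$. So replacing $F$ by $F^{h_t}$ replaces $e(l/\ell)$ by $e(tl/\ell)$ in the product, and leaves $\varrho$ unchanged. In other words, $\Psi_{F^{h_t}}^\omega=\Psi^{h_t}$. Together with \eqref{eq:dec} and \eqref{eq:equiv}, this gives
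\[
\omega\,\Phi_0(F^h,z')=-2\log|\Psi^h(z')|
\]
for all $h\in\GL_2(\A_f)$ and all $z'$ at which $F^h$ is regular.

If $h\in\TT(\A_f)$, then $c_{F^h}(\lambda)=c_F(\lambda)$ for $\lambda\in V_z$. We let $z'\to z$ and apply Lemma \ref{lem:limit}(2). It shows that $\Psi^h$ is finite and nonzero at $z$, and that
\[
\omega\,\Phi_0(F^h,z)=-2\log|\Psi^h(z)|+\omega\sum_{0\neq\lambda\in V_z}c_F(\lambda)\log Q(\lambda).
\]
The assertion now follows from \eqref{eq:shimura}.
\end{proof}

\section{Partial averages}\label{sec:avg}

Let $j>0$, and let $d_1<0$ be a fundamental discriminant. We fix a factorization $d_1=D\Delta$ into fundamental discriminants with $\sgn(\Delta)=(-1)^j$.

\subsection{Twisted divisors and the Zagier lift}

Recall the genus character $\chi_\Delta$ of \cite[Section I.2]{GKZ}. Let $\lambda=[a,b,c]$ be an integral form. If $\disc(\lambda)/\Delta$ is an integer congruent to $0$ or $1$ modulo $4$ and $\gcd(a,b,c,\Delta)=1$, then $\chi_\Delta(\lambda)=\leg{\Delta}{m}$ for any $m$ prime to $\Delta$ represented by $\lambda$. Otherwise $\chi_\Delta(\lambda)=0$. For $m\geq1$ put
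\[
Z(m)=\sum_{\lambda\in\calQ_{d_1m^2}/\Gamma}\frac{2}{w_\lambda}\,\chi_\Delta(\lambda)\,z_\lambda .
\]
If $\Delta=1$ or $\Delta=d_1$, then $Z(1)=C(d_1)$. We need the well known relation
\begin{equation}\label{eq:hecke}
T_mZ(1)=\sum_{a\mid m}\leg Da Z(m/a).
\end{equation}

To verify it, let $\calO$ be the maximal order of $\Q(\sqrt{d_1})$, and let $\chi$ be the character of its class group given by $\chi_\Delta$. Let $Z^0(t)$ be the part of $Z(t)$ coming from primitive forms. It is supported on the classes of lattices $\Lambda\subset\Q(\sqrt{d_1})$ of conductor $t$. Such a lattice has sign $\chi(\Lambda\calO)$ and index $t$ in $\Lambda\calO$. Sorting the sublattices $\Lambda$ of index $m$ in an ideal $\mathfrak a$ by the ideal $\Lambda\calO=\mathfrak{ab}$, and sorting forms by their content, we find
\[
T_mZ(1)=\sum_{t\mid m}\ \sum_{\operatorname{N}\mathfrak b=m/t}\chi(\mathfrak b)\,Z^0(t),\qquad
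Z(m)=\sum_{t\mid m}\leg{\Delta}{m/t}Z^0(t).
\]
Now \eqref{eq:hecke} follows from Kronecker's identity $\sum_{\operatorname{N}\mathfrak b=m}\chi(\mathfrak b)=\sum_{aa'=m}\leg Da\leg{\Delta}{a'}$.

\begin{proposition}\label{prop:lift}
There is an integral form $F\in M^!_{1/2-j}(L)$ with the following properties.
\begin{enumerate}
\item We have $F^{h_t}=\leg\Delta t F$ for $t\in\hat\Z^\times$, where $\leg{\Delta}{\cdot}$ is read as a character modulo $|\Delta|$.
\item If $z\notin\Q(\sqrt{d_1})$, then $F$ is regular at $z$, and
\[
\Phi_j(F,z)=-2^{-j}|D|^{j/2}\,G_{j+1,f}(Z(1),z).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
All coefficients of $f$ are integers. Indeed, for large $s$ the form $\eta^{24s}f$ is holomorphic of weight less than $12s$, and its first $s$ coefficients are integers, so it is an integral combination of the Miller basis. Since $(-1)^jD<0$, \cite[Theorem 1]{DJ} provides the $D$-th Zagier lift of $f$. This is a weakly holomorphic form $\sum_mc_D(m)q^m$ of weight $\frac12-j$ in the Kohnen plus space for $\Gamma_0(4)$, with integral coefficients and
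\begin{equation}\label{eq:zagier}
\sum_{m<0}c_D(m)q^m=\sum_{m>0}c_f(-m)\sum_{a\mid m}\leg Da a^j\,q^{-|D|m^2/a^2}.
\end{equation}
For $\lambda\in L'$ we put
\[
F_\lambda=\chi_\Delta(\lambda)\sum_{m\equiv\disc(\lambda)/|\Delta|\ (4)}c_D(m)\,q^{m/4}.
\]
This formula maps the plus space of weight $\frac12-j$ into $M^!_{1/2-j}(L)$. It is the usual identification of the plus space with vector valued forms \cite[Section 5]{EZ}, followed by the intertwining operator of Weil representations given by $\chi_\Delta$, see \cite[Proposition 4.2]{BO} and \cite[Proposition 3.2]{AE}.

Modulo $\Delta$, the form $\lambda h_t^{-1}=[at,b,c/t]$ represents $t$ times the values of $\lambda$, and it has the same discriminant as $\lambda$. This proves (1).

By \eqref{eq:zagier}, a definite form $\lambda$ with $c_F(\lambda)\neq0$ has discriminant $d_1t^2$ for some $t\in\Z_{>0}$. This proves the regularity. For such $\lambda$ we have $Q(\lambda)=|D|t^2/4$ and $\chi_\Delta(-\lambda)=(-1)^j\chi_\Delta(\lambda)$. By \eqref{eq:cosh},
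\[
G_{j+1}(Z(t),z)=-4\sum_{\lambda\in\calQ_{d_1t^2}}\chi_\Delta(\lambda)\,Q_j\bigg(\frac{p_z(\lambda)}{\sqrt{Q(\lambda)}}\bigg).
\]
Proposition \ref{prop:green} and \eqref{eq:zagier} therefore give
\begin{align*}
\Phi_j(F,z)&=-2^{-j}|D|^{j/2}\sum_{t>0}c_D(-|D|t^2)\,t^j\,G_{j+1}(Z(t),z)\\
&=-2^{-j}|D|^{j/2}\sum_{m>0}c_f(-m)\,m^j\sum_{a\mid m}\leg Da G_{j+1}(Z(m/a),z),
\end{align*}
and (2) follows from \eqref{eq:hecke}.
\end{proof}

\subsection{CM values}

\begin{theorem}\label{thm:twisted}
Let $z$ be a CM point of discriminant $d_2$, where $d_1d_2$ is not a square. Put $K=\Q(\sqrt{d_2})$ and $H=H_{d_2}(\sqrt\Delta)$. There are $\alpha\in H^\times$ and $r\in\Z_{>0}$, with $r$ depending only on $d_2$ and $\Delta$, such that
\[
\frac{(\sqrt\Delta)^\sigma}{\sqrt\Delta}\,(d_1d_2)^{j/2}\,G_{j+1,f}(Z(1),z^\sigma)=\frac1r\log|\alpha^\sigma|
\qquad\text{for all }\sigma\in\Gal(H/K).
\]
\end{theorem}

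\begin{proof}
Take $F$ from Proposition \ref{prop:lift} and $F^\flat$ from Theorem \ref{thm:key}. Choose $n$ with $L_n\subset P\oplus N$, and let $\beta\in K_{z,n}^\times$ be the number attached to $F^\flat$ by Proposition \ref{prop:value}.

Let $\sigma\in\Gal(K^{\mathrm{ab}}/K)$, and write $h=h(\sigma)\in Uh_t\gamma$ as in \eqref{eq:dec}. The function $J$ and the constant $\sqrt\Delta$ belong to $\frakF_{2\ell}$. Hence $H\subset K_{z,n}$, and \eqref{eq:shimura} shows that $z^\sigma=\gamma z$ and $(\sqrt\Delta)^\sigma=\leg\Delta t\sqrt\Delta$. By Proposition \ref{prop:lift}(1) we have $F^h=\leg\Delta tF^\gamma$. We apply in turn Proposition \ref{prop:lift}(2) together with \eqref{eq:equiv}, Theorem \ref{thm:key}, and Proposition \ref{prop:value}. This gives
\begin{align*}
\frac{(\sqrt\Delta)^\sigma}{\sqrt\Delta}\,(d_1d_2)^{j/2}\,G_{j+1,f}(Z(1),z^\sigma)
&=-|4d_2\Delta|^{j/2}\,\Phi_j(F^h,z)\\
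&=-\frac1\kappa\,\Phi_0\big((F^\flat)^h,z\big)
=\frac{1}{\kappa\omega}\log|\beta^\sigma| .
\end{align*}
The left hand side depends only on the restriction of $\sigma$ to $H$. Summing over a coset of $\Gal(K_{z,n}/H)$, we obtain the assertion with
\[
\alpha=\operatorname{N}_{K_{z,n}/H}(\beta),\qquad r=\kappa\,\omega\,[K_{z,n}:H].
\]
By Remark \ref{rem:omega}, this $r$ depends only on $z$ and $\Delta$. There are finitely many $\Gamma$-classes of CM points of discriminant $d_2$. We fix representatives, replace $r$ by a common multiple of their denominators, and replace $\alpha$ by the corresponding power.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:twisted} with $\Delta=1$ if $j$ is even, and with $\Delta=d_1$ if $j$ is odd. In both cases $Z(1)=C(d_1)$ and $k=K(\sqrt\Delta)$, so every $\sigma\in\Gal(H/k)$ fixes $\sqrt\Delta$.
\end{proof}

\subsection{An example}

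Let $j=2$, $d_1=-4$, $d_2=-23$, and $f=E_4^2/\eta^{24}$. The Zagier lift of $f$ begins with $q^{-4}-126$. In \eqref{eq:g} put $B=\sqrt{92}\,p_z(\lambda)$. The coefficient $c_D(m)$ contributes $c_D(m)(B^2+46n)q^n$ to $92g$, where $92n=B^2+23m$. The terms with $B\geq0$ and $23n\leq1$ are
\[
\begin{array}{c|cccccc}
23n&-23&-22&-19&-14&-7&1\\ \hline
B&0&2&4&6&8&2\\
\text{coefficient}&-46&-40&-22&8&50&-756
\end{array}
\]
Divide by $-46$, and count the term with $B=0$ with weight $\frac12$. This gives $\frac12$, $\frac{20}{23}$, $\frac{11}{23}$, $-\frac4{23}$, $-\frac{25}{23}$, $\frac{378}{23}$, which are the rational coefficients in the formula for $G_3\big(i,\frac{1+\sqrt{-23}}2\big)$ in \cite[Section 1.1]{BEY}.

\end{document}
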